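\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\bbC{\mathbb C}
\def\bbT{\mathbb T}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cT{\mathcal T}

\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Toeplitz Isometries via Roots of Unity]
{Isometries of the Toeplitz Matrix Algebra via Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of a theorem of Farenick, Mastnak, and Popov: the only linear isometries from the algebra of $n\times n$ upper-triangular Toeplitz matrices into $M_n(\bbC)$ are the maps $A\mapsto UAV$ with $U$ and $V$ unitary. The proof consists of differentiating the norm at the identity and summing over the $n$th roots of a unimodular number. The isometry is not assumed to be unital. We also give a short proof of the companion theorem on continuous multiplicative isometries.
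\end{abstract}

\maketitle

\section{Introduction}

Let $\cA\subseteq M_n(\bbC)$ be the algebra of upper-triangular Toeplitz matrices, equipped with the operator norm. Farenick, Gerasimova, and Shvai~\cite{FGS11} showed that the isometric homomorphisms $\cA\to M_n(\bbC)$ are the unitary similarities. Farenick, Mastnak, and Popov~\cite[Theorem~5.1]{FMP16} then found that linearity alone forces an isometry $\varphi:\cA\to M_n(\bbC)$ to be a unitary equivalence $A\mapsto UAV$. The purpose of this paper is to prove their theorem directly, using nothing beyond compactness of the unit sphere and basic facts about hermitian matrices.

The proof in~\cite{FMP16} has several stages. Resultants and the irreducibility of a generic characteristic polynomial show that $\varphi$ preserves singular values, which is how $\varphi(I)$ is seen to be unitary. A theorem of Haagerup and de la Harpe~\cite{HdlH} identifies the image of the Jordan block. Trace estimates locate the kernels and ranges of the images of its powers, and an induction on $n$, ending in a positivity argument, completes the proof. Farenick~\cite[Section~5]{Far21} later gave a second approach for unital isometries of the space of Toeplitz matrices. It rests on the fact that positive maps on this space are completely positive. That fact is derived from a matricial form of the duality of Connes and van Suijlekom~\cite{CvS21}, whose proof uses the operator-valued Fej\'er--Riesz theorem. For recent work on other preservers of Toeplitz matrices, including rank-one preservers, see~\cite{ABHL26}.

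Our main result is the proof of Theorem~\ref{structure}, which needs none of these tools. It produces $n$ positive operators of norm one that add up to the identity on the subspace where $\varphi(I)$ attains its norm. Their top eigenvectors show at the same time that $\varphi(I)$ is unitary and that $A\mapsto\varphi(I)^*\varphi(A)$ is multiplicative. The other main result of~\cite{FMP16}, on multiplicative maps that need not be linear, is reproved as Theorem~\ref{multiplicative}. Neither theorem depends on the other.

Several ingredients are known. Both lemmas of Section~\ref{contractions-section} are in the literature, and we include their proofs. Preservation of the numerical range by unital isometries is used in~\cite{FGS11,FMP16,Far21}, and our first step is a version of it without the unit. The test matrices $A_z$ below are rotations of a matrix with rank-one real part that appears, up to a scalar, in the proof of~\cite[Theorem~2.1]{FGS11}; the same real part occurs at the end of the proof in~\cite{FMP16}. The real parts of the $A_z$ are the spectral projections of the twisted cyclic shifts, which are the simplest of Clark's unitary perturbations~\cite{Cla72}. What we add is the observation that an isometry must carry over these spectral decompositions, and that multiplicativity follows on setting the twist equal to zero.

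We write $S$ for the Jordan block given on the standard basis of $\bbC^n$ by $Se_1=0$ and $Se_j=e_{j-1}$ for $j\ge2$. Thus $I,S,\dots,S^{n-1}$ is a basis of $\cA$, and $\cT=\cA+\cA^*$ is the space of all Toeplitz matrices. The unit circle is denoted by $\bbT$, and $\re X=\frac12(X+X^*)$. Positive means positive semidefinite.

\section{Norm-Attaining Vectors of Contractions}\label{contractions-section}

In this section we record two standard facts. Recall that if $Q$ is positive and $\langle Qx,x\rangle=0$, then $Qx=0$. Taking $Q=I-C^*C$ for a contraction $C$, we see that
\begin{equation}\label{eq:attain}
\|Cx\|=\|x\|\quad\Longleftrightarrow\quad C^*Cx=x.
\end{equation}

The first lemma is the formula for the one-sided derivative of the operator norm; see~\cite{Kec05} for a version on arbitrary Hilbert spaces.

\begin{lemma}\label{derivative}
Let $B,C\in M_n(\bbC)$ with $\|C\|=1$, and let $\cE=\ker(I-C^*C)$. Then
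\[
\lim_{t\to0^+}\frac{\|C+tB\|^2-1}{2t}
=\max\big\{\re\langle C^*Bx,x\rangle : x\in\cE,\ \|x\|=1\big\}.
\]
\end{lemma}

\begin{proof}
For a unit vector $x$ and $t>0$,
\[
\frac{\|(C+tB)x\|^2-1}{2t}
=\frac{\|Cx\|^2-1}{2t}+\re\langle C^*Bx,x\rangle+\frac t2\|Bx\|^2.
\]
The first term on the right vanishes for $x\in\cE$, so the lower limit is at least the stated maximum. Now choose $t_j\to0^+$ realizing the upper limit, and unit vectors $x_j$ at which $C+t_jB$ attains its norm. Passing to a subsequence, we may assume that $x_j\to x$. Then $\|Cx\|=\lim\|C+t_jB\|=1$, so $x\in\cE$ by~\eqref{eq:attain}. As the first term on the right is never positive, the upper limit is at most $\re\langle C^*Bx,x\rangle$.
\end{proof}

The second lemma is~\cite[Lemma~2.1]{FMP16}.

\begin{lemma}\label{jordan}
If $T\in M_n(\bbC)$ is a contraction with $\|T^{n-1}\|=1$ and $T^n=0$, then $T=WSW^*$ for some unitary $W$.
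\end{lemma}

\begin{proof}
Choose a unit vector $x$ with $\|T^{n-1}x\|=1$ and put $f_j=T^{n-j}x$ for $0\le j\le n$. Then $f_0=0$ and $Tf_j=f_{j-1}$, and $f_1,\dots,f_n$ are unit vectors because $T$ is a contraction. By~\eqref{eq:attain}, $T^*Tf_j=f_j$ for $j\ge2$. Hence, for $1\le i<j\le n$,
\[
\langle f_i,f_j\rangle=\langle f_{i-1},f_{j-1}\rangle=\dots=\langle f_0,f_{j-i}\rangle=0.
\]
So we may take $W$ to be the matrix with columns $f_1,\dots,f_n$.
\end{proof}

\section{The Structure of Linear Isometries}

We can now prove the main theorem.

\begin{theorem}\label{structure}
Let $\varphi:\cA\to M_n(\bbC)$ be a linear isometry. Then there are unitaries $U,V\in M_n(\bbC)$ with $\varphi(A)=UAV$ for all $A\in\cA$.
\end{theorem}

\begin{proof}
Let $C=\varphi(I)$ and $\cE=\ker(I-C^*C)$, and let $\psi(A)$ be the compression of $C^*\varphi(A)$ to $\cE$. Put $T_k=\psi(S^k)$, so that $T_0=I_\cE$ and $T_n=0$. Applying Lemma~\ref{derivative} to both sides of
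\[
\|C+t\varphi(A)\|=\|I+tA\|,
\]
we find that $\re\psi(A)$ and $\re A$ have the same largest eigenvalue. Replacing $A$ by $-A$ shows that they also have the same smallest eigenvalue.

For $z\in\bbT$, let $A_z=\frac1n\big(I+2\sum_{j=1}^{n-1}z^{-j}S^j\big)$. The $(i,j)$-entry of $\re A_z$ is $z^{i-j}/n$, so $\re A_z$ is the orthogonal projection onto the span of $(1,z,\dots,z^{n-1})$. Therefore
\[
Q_z:=\re\psi(A_z)=\frac1n\Big(I_\cE+\sum_{j=1}^{n-1}\big(z^{-j}T_j+z^jT_j^*\big)\Big)
\]
is positive, and there is a unit vector $u_z\in\cE$ with $Q_zu_z=u_z$.

Fix $w\in\bbT$ and let $z$ run over the $n$th roots of $w$. The average of $z^m$ is $w^{m/n}$ if $n$ divides $m$, and is $0$ otherwise. Hence
\begin{equation}\label{eq:sum}
\sum_{z^n=w}z^kQ_z=T_k+wT_{n-k}^*\qquad(0\le k\le n).
\end{equation}
The case $k=0$ says that these $n$ positive operators $Q_z$ add up to $I_\cE$. Since $\langle Q_zu_z,u_z\rangle=1$, every other root $\zeta$ satisfies $\langle Q_\zeta u_z,u_z\rangle=0$, and so $Q_\zeta u_z=0$. Thus~\eqref{eq:sum} gives
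\begin{equation}\label{eq:eigen}
(T_k+wT_{n-k}^*)\,u_z=z^ku_z\qquad(z^n=w,\ \ 0\le k\le n).
\end{equation}
In particular, these $n$ vectors $u_z\in\cE$ are eigenvectors of $T_1+wT_{n-1}^*$ for distinct eigenvalues, so they form a basis of $\bbC^n$. It follows that $\cE=\bbC^n$. In other words, $C$ is unitary, and $\psi=C^*\varphi$ is an isometry.

By~\eqref{eq:eigen}, the two sides of
\[
T_k+wT_{n-k}^*=(T_1+wT_{n-1}^*)^k\qquad(0\le k\le n)
\]
agree on a basis, so they are equal. Both sides are polynomials in $w$, and $w\in\bbT$ was arbitrary, so their constant terms coincide:
\[
T_k=T_1^k\qquad(0\le k\le n).
\]
Thus $T_1$ is a contraction with $\|T_1^{n-1}\|=\|\psi(S^{n-1})\|=1$ and $T_1^n=T_n=0$. By Lemma~\ref{jordan}, $T_1=WSW^*$ for some unitary $W$. Then $\psi(S^k)=WS^kW^*$ for every $k$, and the theorem holds with $U=CW$ and $V=W^*$.
\end{proof}

The consequences drawn in~\cite[Section~5]{FMP16} follow quickly.

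\begin{corollary}
A linear isometry $\cA\to M_n(\bbC)$ is completely isometric. If it is unital, then it is a unitary similarity, and hence multiplicative.
\end{corollary}

\begin{proof}
The map $A\mapsto UAV$ is completely isometric, and it is unital only when $V=U^*$.
\end{proof}

\begin{corollary}
Theorem~\ref{structure} remains true with $\cT$ in place of $\cA$.
\end{corollary}

\begin{proof}
By Theorem~\ref{structure}, we may assume that the isometry $\varphi:\cT\to M_n(\bbC)$ is the identity on $\cA$. Lemma~\ref{derivative}, with $C=I$, shows that $\re\varphi(X)$ and $\re X$ have the same extreme eigenvalues for every $X\in\cT$. Hence $\varphi$ sends skew-hermitian matrices to skew-hermitian matrices, and so it preserves adjoints. It is therefore the identity on $\cA^*$ as well.
\end{proof}

\section{Continuous Multiplicative Isometries}

In this section we reprove~\cite[Theorem~2.5]{FMP16}. The initial normalization and the treatment of scalar matrices follow that paper. Its inductive computations are then replaced by the remark that a polynomial of linear growth has degree at most one.

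\begin{theorem}\label{multiplicative}
Suppose that $n>1$ and that $\varphi:\cA\to M_n(\bbC)$ is continuous and satisfies $\varphi(AB)=\varphi(A)\varphi(B)$ and $\|\varphi(A)\|=\|A\|$ for all $A,B\in\cA$. Then, for some unitary $U$, the map $\varphi$ is either $A\mapsto UAU^*$ or $A\mapsto U\overline AU^*$, where the bar denotes entrywise conjugation.
\end{theorem}

\begin{proof}
Lemma~\ref{jordan} applies to $\varphi(S)$, so we may assume that $\varphi(S)=S$. Every $\varphi(A)$ then commutes with $S$, and hence lies in $\cA$. Let $\xi(\alpha)$ be the diagonal entry of $\varphi(\alpha I)$. From $\varphi(\alpha S^{n-1})=\varphi(\alpha I)S^{n-1}=\xi(\alpha)S^{n-1}$ we get $|\xi(\alpha)|=|\alpha|=\|\varphi(\alpha I)\|$. The rest of the first row of $\varphi(\alpha I)$ must therefore vanish. So $\varphi(\alpha I)=\xi(\alpha)I$, and $\xi$ is multiplicative with $\xi(1)=1$.

Let $\cA_0$ be the span of $S,\dots,S^{n-1}$. For $N\in\cA_0$ we have $\varphi(I+N)S^{n-1}=\varphi(S^{n-1})=S^{n-1}$, so $\varphi$ maps $I+\cA_0$ into itself. The exponential and logarithmic series terminate here, and they give mutually inverse isomorphisms between the additive group $\cA_0$ and the multiplicative group $I+\cA_0$. Hence $L(N)=\log\varphi(\exp N)$ defines a continuous additive, and thus real-linear, map of $\cA_0$ into itself. For real $t$,
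\[
\varphi(I+tN)=\exp\Big(\sum_{k=1}^{n-1}\frac{(-1)^{k-1}t^k}{k}L(N^k)\Big)=I+tL(N)+\cdots
\]
is a polynomial in $t$ whose norm is at most $1+|t|\,\|N\|$. Its terms of higher degree must vanish, so
\begin{equation}\label{eq:affine}
\varphi(I+tN)=I+tL(N).
\end{equation}

It follows that $\varphi(tI+N)=\xi(t)I+\frac{\xi(t)}{t}L(N)$ for $t>0$. Let $c\in\bbT$ be a limit point of $\xi(t)/t$ as $t\to0^+$. By continuity, $\varphi=cL$ on $\cA_0$. In particular, $\xi(\alpha)S=\varphi(\alpha S)$ is real-linear in $\alpha$. Hence $\xi(t)=t$ for real $t$, so that $c=1$ and $\xi(i)^2=-1$. Thus $\xi$ is either the identity or complex conjugation.

Write $A^\xi$ for the result of applying $\xi$ to the entries of $A$. Since $\varphi(\alpha S^k)=\xi(\alpha)S^k$ and $\varphi=L$ is additive on $\cA_0$, we have $\varphi(N)=L(N)=N^\xi$ for all $N\in\cA_0$. Finally, for $\alpha\ne0$, equation~\eqref{eq:affine} gives
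\[
\varphi(\alpha I+N)=\xi(\alpha)\big(I+L(N/\alpha)\big)=(\alpha I+N)^\xi.\qedhere
\]
\end{proof}

\end{document}
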